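\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rD}{\mathrm D}
\newcommand{\x}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\br}{br}

\begin{document}

\title[Depth versus the first Hilbert coefficient]{Depth versus the size of the first Hilbert coefficient of parameter ideals}
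\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification:} 13H10, 13H15, 13D22, 13A35.}

\begin{abstract}
Let $Q$ be a parameter ideal in a Noetherian local ring $A$ of dimension $d$. We prove, in every characteristic, that $\depth A\ge d-1$ if the completion of $A$ is equidimensional and satisfies Serre's condition $(S_k)$ and $e_1(Q)>-k$. The bound is optimal, and the case $k=1$ yields the vanishing theorem conjectured by Vasconcelos. The proof extends Huneke's theorem on $(S_k)$ rings of multiplicity at most $k$ to mixed characteristic. The vanishing conjectures for the first Buchsbaum--Rim coefficient and the first tight Hilbert coefficient are also settled.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring and $M$ a finitely generated $A$-module of dimension $d>0$. If $Q$ is a parameter ideal for $M$, the Hilbert coefficients $e_i(Q,M)$ are defined by
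$$\ell(M/Q^{j+1}M)=\sum_{i=0}^d(-1)^ie_i(Q,M)\binom{j+d-i}{d-i}\qquad (j\gg0),$$
and we abbreviate $e_i(Q,A)$ to $e_i(Q)$. Mandal, Singh and Verma \cite{MSV} showed that $e_1(Q)$ is never positive. Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos \cite[Theorem 2.1]{G1} proved the conjecture of Vasconcelos \cite{V} that an unmixed local ring with $e_1(Q)=0$ is Cohen--Macaulay, and they extended this to modules in \cite{G2}.

Negative values are understood mainly when all parameter ideals are considered at once: an unmixed ring is generalized Cohen--Macaulay if $e_1(Q)$ is bounded, and Buchsbaum if $e_1(Q)$ is constant (\cite{G1,GO}). For a single $Q$, certain two-dimensional rings with $e_1(Q)=-1$ are classified in \cite[Section 3]{G3}. We show that the vanishing theorem is the first in a sequence of statements, one for each value of $e_1(Q)$.

\medskip

\noindent{\bf Corollary \ref{Sk}.} {\em Let $d=\dim A>0$ and $k\ge1$. Suppose that $\widehat A$ is equidimensional and satisfies $(S_k)$. If $e_1(Q)>-k$ for some parameter ideal $Q$, then
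$$\depth A\ge d-1\qquad\text{and}\qquad \ell(A/Q)-e_0(Q)\le -e_1(Q).$$}

For $k=1$ the hypothesis says that $A$ is unmixed and $e_1(Q)\ge0$, and the second inequality then forces $A$ to be Cohen--Macaulay. This is \cite[Theorem 2.1]{G1}. For every $k$ the result is sharp: when $e_1(Q)=-k$, the depth can be any number between $k$ and $d-2$ (Example \ref{sharp}). The corollary follows from a statement that has no hypothesis on the ring.

\medskip

\noindent{\bf Theorem \ref{main}} (a). {\em If $\depth M\le d-2$, then for every parameter ideal $Q$ for $M$ there is a prime ideal $\p$ of $\widehat A$ such that
$$\depth\widehat M_\p\le -e_1(Q,M)\qquad\text{and}\qquad \depth \widehat M_\p+\dim\widehat A/\p\le d-2.$$}

In Section 2 we realize $-e_1(Q,M)$ as the multiplicity of a module that has the same local cohomology as $M$ in degrees at most $d-2$. The theorem is thereby reduced to a bound for multiplicities. Over a field, that bound comes from the syzygy theorem of Evans and Griffith \cite{EG}, as in Huneke's proof \cite{Hu} that a complete $(S_k)$ local ring which contains a field and has multiplicity at most $k$ is Cohen--Macaulay. In mixed characteristic a reduction of $\m$ need not come from a Noether normalization, so the syzygy theorem, although now known by \cite{An}, does not apply directly; compare \cite{OC}. Section 3 proves the bound in general. We follow the order ideal strategy of \cite{EG}, but replace the Noether normalization by rings of Witt vectors, using the flatness lemma of Andr\'e \cite{An,BS} and the factorization theorem of Fargues and Fontaine \cite{FF}. As a consequence Huneke's theorem holds without a field (Corollary \ref{huneke}).

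In Section 4 we treat parameter modules $U$. Hayasaka and Hyry \cite{HH} proved that $\br_1(U)\le0$, and it was conjectured in \cite[Section 8]{G2} that an unmixed ring with $\br_1(U)=0$ is Cohen--Macaulay. We prove this, together with its $(S_k)$ version (Corollary \ref{br}). In Section 5 we answer Huneke's question whether an excellent reduced $(S_2)$ ring with $e_1^*(Q)=0$ is $F$-rational (see \cite{DQV,MQ,HLQ}). This was known for Cohen--Macaulay rings \cite{GMV} and for Buchsbaum rings \cite{HLQ}, and we prove it in general (Corollary \ref{tight}).

Throughout, $\rH_i(\x;-)$ denotes Koszul homology with respect to a sequence $\x$. When the lengths are finite we put
$$\chi(\x;-)=\sum_{i\ge0}(-1)^i\ell(\rH_i(\x;-)),\qquad \chi_1(\x;-)=\sum_{i\ge1}(-1)^{i-1}\ell(\rH_i(\x;-)).$$

\section{The depth theorem}

For a finitely generated $A$-module $M$, let $\rD^i(M)$ be the Matlis dual of $\rH^i_\m(M)$. It is a finitely generated $\widehat A$-module. For an integer $n$ we put
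$$\sigma_n(M)=\inf\{\,i-\dim \rD^i(M)\mid i<n,\ \rD^i(M)\ne0\,\}.$$
By local duality, a prime $\p$ of $\widehat A$ lies in the support of $\rD^i(M)$ exactly when the local cohomology of $\widehat M_\p$ in degree $i-\dim\widehat A/\p$ is nonzero. Hence
\begin{equation}\label{sigma}
\sigma_n(M)=\inf\{\,\depth\widehat M_\p\mid \depth\widehat M_\p+\dim\widehat A/\p<n\,\}.
\end{equation}
Thus $\sigma_n(M)$ is finite if and only if $\depth M<n$, and $\sigma_{n-1}(M)\ge\sigma_n(M)$. For $d=\dim M$ and $k\ge1$, we have $\sigma_d(M)\ge k$ if and only if $\widehat M$ is equidimensional and satisfies $(S_k)$ (cf.\ \cite{Sch}).

The dimension of $\rD^i(M)$ equals $\dim\widehat A/\Ann_{\widehat A}\rH^i_\m(M)$. It also equals the degree of the function $j\mapsto\ell(0:_{\rH^i_\m(M)}\m^j)$. So $\sigma_n$ does not change on restricting scalars along a map of complete local rings over which $M$ stays finite, nor under a flat local extension $A\to A'$ such that $\m A'$ is the maximal ideal.

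This section is devoted to the following result.

\begin{thm}\label{main}
Let $M$ be a finitely generated $A$-module of dimension $d>0$ and $Q$ a parameter ideal for $M$.
\begin{enumerate}
\item[{\rm (a)}] If $\depth M\le d-2$, then $e_1(Q,M)\le-\sigma_{d-1}(M)$.
\item[{\rm (b)}] If $\depth M\ge d-1$, then $\ell(M/QM)-e_0(Q,M)\le -e_1(Q,M)$.
\end{enumerate}
\end{thm}

Part (b) is elementary. Part (a) rests on two lemmas and on the next theorem, whose proof occupies Section 3.

\begin{thm}\label{mult}
Let $J\neq0$ be a finitely generated $A$-module of dimension $n$. If $J$ is not Cohen--Macaulay, then $\sigma_n(J)\le e_0(\m,J)$.
\end{thm}

\begin{rem}\label{use}
Let $\x=x_1,\dots,x_n\in\m$, and suppose that $\ell(J/\x J)<\infty$ and $\depth J<n$. Then $\sigma_n(J)\le\chi(\x;J)$. Indeed, both sides are $0$ if $\dim J<n$, and otherwise $\chi(\x;J)=e_0((\x),J)\ge e_0(\m,J)$.
\end{rem}

\begin{lem}\label{filt}
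Let $T$ be a regular local ring and $M$ a finitely generated $T$-module with $\dim M=\dim T-1$. Then there exist a submodule $P\subseteq M$, having a finite filtration with factors $T/(f_1),\dots,T/(f_s)$ for prime elements $f_j$, and an element $h\in T$ divisible by no $f_j$, such that $hM\subseteq P$. The module $P$ is Cohen--Macaulay, and the map $M\to P$ given by $h$ is an isomorphism at all primes of height one.
\end{lem}

\begin{proof}
Choose $P$ maximal among the submodules that have such a filtration. Then $M/P$ has no associated prime of height one, so $\Ann(M/P)$ has height at least two. Choose $h$ in this ideal by prime avoidance. The last assertions follow, since the $(f_j)$ are the primes of height one in the support of $M$.
\end{proof}

\begin{lem}\label{trunc}
Let $V$ be a complete discrete valuation ring and $T=V[[x_1,\dots,x_n]]$, with maximal ideal $\n$. Let $E$ be a complex of $T$-modules with $\rH_i(E)=0$ for $i\ne0,1$. Suppose that each $\rH_i(E)$ is finitely generated and that $\rH_i(E)/\x\rH_i(E)$ has finite length. Then there is a finitely generated $T$-module $J$ with $\ell(J/\x J)<\infty$ such that
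$$\chi(\x;J)=\chi_1(\x;E)\qquad\text{and}\qquad \rH^i_\n(J)\cong\rH^{i-1}_\n(E)\ \text{ for all } i<n.$$
\end{lem}

\begin{proof}
Let $G$ be a finite free resolution of $E$ in nonnegative degrees, and let $\overline G=G/\x G$. This is a complex of free $V$-modules, and its homology $\rH_\bullet(\x;E)$ has finite length. So the image of $\overline G_1\to\overline G_0$ is free of the same rank as $G_0$. Choose a direct summand $G_1'$ of $G_1$ whose reduction maps isomorphically onto that image.

The map $G'_1\to G_0$ has nonzero determinant, and it forms a subcomplex $G'$ of $G$. Its cokernel $N$ is zero or Cohen--Macaulay of dimension $n$, and $N/\x N=\rH_0(\x;E)$. Therefore $\chi(\x;N)=\ell(\rH_0(\x;E))$. The complex $G/G'$ lives in positive degrees, and the long exact sequence shows that it has no homology in degrees $\ge2$. With $J=\rH_1(G/G')$ we obtain an exact triangle
$$N\longrightarrow E\longrightarrow J[1].$$
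Taking Koszul homology gives $\ell(J/\x J)<\infty$ and $\chi(\x;J)=\chi(\x;N)-\chi(\x;E)=\chi_1(\x;E)$. Taking local cohomology gives the isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
We may assume that $A$ is complete with infinite residue field $K$. There is a complete discrete valuation ring $V$ with a local map $V\to A$ inducing an isomorphism of residue fields. If $K$ has positive characteristic, take a Cohen ring; otherwise take $K[[\pi]]$ with $\pi\mapsto0$. Map the variables of $T=V[[X_1,\dots,X_d]]$ to generators of $Q$. Then $M$ is finite over $T$, so we may assume that $A=T$ and $Q=(X_1,\dots,X_d)$.

Let $\varphi:M\to P$ be the map of Lemma \ref{filt}. Its kernel $U$ and its cokernel $C$ have dimension at most $d-1$. Choose general generators $x_1,\dots,x_d$ of $Q$, so that $\x=x_1,\dots,x_{d-1}$ is a superficial sequence for $M$ and both $U/\x U$ and $C/\x C$ have finite length. We claim that
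\begin{equation}\label{e1}
-e_1(Q,M)=\ell(\rH^0_\m(M/\x M))-\chi_1(\x;M).
\end{equation}
For $d=1$ this is well known. For $d\ge2$ put $M'=M/(x_1,\dots,x_{d-2})M$. The standard rules for superficial elements (\cite[Proposition 2.2]{G2}) give
$$-e_1(Q,M)=-e_1(Q,M')=\ell(\rH^0_\m(M/\x M))-\ell(0:_{M'}x_{d-1}).$$
The modules $\rH_i(x_1,\dots,x_{d-2};M)$ with $i>0$ have finite length. So the long exact sequence of Koszul homology gives $\ell(0:_{M'}x_{d-1})=\chi_1(\x;M)$, which proves \eqref{e1}.

\medskip

\noindent (b) Here $\x$ is $M$-regular. Hence
$$\ell(M/QM)-e_0(Q,M)=\ell(0:_{M/\x M}x_d)\le\ell(\rH^0_\m(M/\x M))=-e_1(Q,M).$$

\noindent (a) Let $E$ be the mapping cone of $\varphi$, so that $\rH_0(E)=C$ and $\rH_1(E)=U$. Since $\x$ is $P$-regular, we have $\rH_{i+1}(\x;E)\cong\rH_i(\x;M)$ for $i\ge1$, and $\rH_1(\x;E)$ is the kernel of $M/\x M\to P/\x P$. This kernel has finite length and $\depth P/\x P=1$, so it equals $\rH^0_\m(M/\x M)$. By \eqref{e1},
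$$\chi_1(\x;E)=-e_1(Q,M).$$

The modules $U$ and $C$ are finite over $T'=V[[\x]]\subseteq T$. So the local cohomology of $E$ is the same over $T'$ as over $T$. Let $J$ be the $T'$-module that Lemma \ref{trunc} attaches to $E$, with $n=d-1$, and let $\n'$ be the maximal ideal of $T'$. As $P$ is Cohen--Macaulay of dimension $d$, we get isomorphisms of $T'$-modules
$$\rH^i_{\n'}(J)\cong\rH^{i-1}_\m(E)\cong\rH^i_\m(M)\qquad(i\le d-2).$$
These modules are killed by $\mathfrak a=\Ann_TU\cdot\Ann_TC$, and $T/\mathfrak a$ is finite over $T'$. Hence $\dim\rD^i(J)=\dim\rD^i(M)$ for $i\le d-2$. In particular $\depth J<d-1$, and Remark \ref{use} yields
$$\sigma_{d-1}(M)=\sigma_{d-1}(J)\le\chi(\x;J)=-e_1(Q,M).\qedhere$$
\end{proof}

\begin{cor}\label{Sk}
Let $d=\dim A>0$ and $k\ge1$. Suppose that $\widehat A$ is equidimensional and satisfies $(S_k)$. If $e_1(Q)>-k$ for some parameter ideal $Q$, then $\depth A\ge d-1$ and $\ell(A/Q)-e_0(Q)\le-e_1(Q)$.
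\end{cor}

\begin{proof}
We have $\sigma_{d-1}(A)\ge\sigma_d(A)\ge k>-e_1(Q)$. Apply (a) and then (b) of Theorem \ref{main}.
\end{proof}

For instance, if $\widehat A$ is equidimensional and $(S_2)$ and $e_1(Q)=-1$, then $\depth A=d-1$ and $\ell(A/Q)=e_0(Q)+1$. The following examples show that neither the hypothesis nor the conclusion can be improved.

\begin{ex}\label{sharp}
Let $1\le k\le t\le d-2$. There is a complete equidimensional $(S_k)$ local ring of dimension $d$ and depth $t$ that has a parameter ideal $Q$ with $e_1(Q)=-k$.
\end{ex}

\begin{proof}
Adjoining a power series variable to both the ring and the parameter ideal preserves $e_1$ and $(S_k)$. So we may assume that $t=k$. Let $n=d-1$, let $S'=K[[x_1,\dots,x_n]]$ over a field $K$, and let $N$ be the $k$-th syzygy of $K$. It has depth $k$ and rank $\binom{n-1}{k-1}\ge k$. By a theorem of Bruns \cite{Br}, $N$ has a free submodule $F$ such that $J=N/F$ is a $k$-th syzygy of rank $k$. If $n=k+1$ then $F=0$, and otherwise $J$ and $N$ have the same $k$-th local cohomology. So $\depth J=\sigma_n(J)=k$.

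View $J$ as a module over $S=S'[[z]]$ killed by $z$, and let $\n$ be the maximal ideal of $S$. Let
$$0\to S^r\to M\to J\to0$$
be the extension given by a system of generators of $\Ext^1_S(J,S)$. Then $\Ext^1_S(M,S)=0$ and $\Ext^j_S(M,S)\cong\Ext^j_S(J,S)$ for $j\ge2$. Hence $\depth M=\sigma_d(M)=k$. The inequality $\ell(M/\n^jM)\le r\,\ell(S/\n^j)+\ell(J/\n^jJ)$ gives $-e_1(\n,M)\le k$, and equality holds by Theorem \ref{main}. Take the idealization $A=S\ltimes M$ and $Q=\n A$.
\end{proof}

\begin{ex}
Let $S=K[[x_1,\dots,x_d]]$ with $d\ge2$, let $M=S^d/S(x_1,\dots,x_d)$, and let $A=S\ltimes M$ and $Q=(x_1,\dots,x_d)A$. Then $A$ satisfies $(S_{d-1})$ and has depth $d-1$. Moreover $\ell(A/Q^{j+1})=d\binom{j+d}{d}+\binom{j+d-1}{d-1}$ for all $j\ge0$. So $e_1(Q)=-1$, and equality holds in Theorem \ref{main} (b).
\end{ex}

\section{Modules of small multiplicity}

In this section we prove Theorem \ref{mult}. Its essential case is the following, where $W(-)$ denotes the ring of $p$-typical Witt vectors.

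\begin{prop}\label{core}
Let $K$ be an algebraically closed field of characteristic $p>0$, and let $T=W(K)[[x_1,\dots,x_n]]$, with maximal ideal $\n$. Let $J$ be a generalized Cohen--Macaulay $T$-module of dimension $n$ with $\ell(J/\x J)<\infty$. If $\depth J>\chi(\x;J)$, then $J$ is Cohen--Macaulay.
\end{prop}

\begin{proof}[Proof of Theorem $\ref{mult}$, assuming Proposition $\ref{core}$]
We may assume that $A$ is complete. We may also assume that $J$ is unmixed, since otherwise $\sigma_n(J)=0$. Let $\p$ be minimal among the primes at which $J$ is not Cohen--Macaulay. Then $J_\p$ is generalized Cohen--Macaulay, and $\sigma_n(J)\le\depth J_\p$ by \eqref{sigma}. The multiplicity of a complete local domain does not increase under localization (\cite[(40.1)]{Na}). So $e_0(\p A_\p,J_\p)\le e_0(\m,J)$ by the associativity formula. It therefore suffices to prove that
$$t:=\depth J\le c:=e_0(\m,J)$$
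when $J$ is generalized Cohen--Macaulay but not Cohen--Macaulay.

After a flat extension, $A$ is complete with algebraically closed residue field $K$. Let $\x=x_1,\dots,x_n$ generate a reduction of $\m$ modulo $\Ann J$, so that $\chi(\x;J)=c$. If $K$ has characteristic $p$, then $J$ is finite over $W(K)[[\x]]$ and Proposition \ref{core} applies. If $K$ has characteristic $0$, we argue as in \cite{Hu}. Over $K[[\x]]$ the module $J$ has rank $c$ and is locally free on the punctured spectrum, so it is a nonfree $t$-th syzygy. The syzygy theorem \cite{EG} says that such a module has rank at least $t$.
\end{proof}

We now prepare the proof of Proposition \ref{core}. Let $B$ be a perfect ring of characteristic $p$ and $a\in B$. Then $\xi=p-[a]$ is a nonzerodivisor in $W(B)$. Indeed, suppose that $\xi w=0$ with $w=[w_0]+pw'$. Then $aw_0=0$, so $w=[a]w'$. Hence $w_0\in aB$ and $w_0^2=0$, which gives $w_0=0$. Thus $p$ divides $w$, and by iteration $w=0$. We shall use the following known facts.

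\begin{enumerate}
\item[(P1)] If $B$ is $a$-adically complete, then $R=W(B)/(\xi)$ is a perfectoid ring with tilt $B$, and it is reduced. Every perfectoid $R$-algebra $R'$ has the form $W(B')/(\xi)$, where the perfect $B$-algebra $B'$ is the tilt of $R'$. An element of $R'$ with a compatible system of $p$-power roots is the class of some $[\gamma]$ with $\gamma\in B'$. (\cite[Theorem 3.10]{BS}, \cite[Section 2.1]{CS}.)
\item[(P2)] (Andr\'e's flatness lemma.) Every perfectoid ring $R$ has a perfectoid algebra $R'$ in which all elements have compatible systems of $p$-power roots, and such that $R'\otimes^{\mathbf L}_RR/pR$ is a faithfully flat $R/pR$-module in degree $0$. (\cite[Theorem 7.14]{BS}.)
\item[(P3)] Let $(O,\m_O,\kappa)$ be the valuation ring of an algebraically closed field of characteristic $p$ that is complete for a nontrivial nonarchimedean absolute value. For $\alpha\in\m_O$, the ring $W(O)/(p-[\alpha])$ is a valuation ring of rank one with residue field $\kappa$, and its absolute value can be normalized so that $[y]$ has absolute value $|y|$ for all $y\in O$. If the image of $g\in W(O)$ in $W(\kappa)$ is a unit times $p^c$ with $c\ge1$, then $p-[\alpha]$ divides $g$ for some $\alpha\in\m_O$. (\cite[Section 2.2 and Th\'eor\`eme 2.4.1]{FF}. If $p$ divides $g$, take $\alpha=0$.)
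\end{enumerate}

Let $S=K[[u_1,\dots,u_n]]$ and $\uu=u_1,\dots,u_n$. There is a map $T\to W(S)$ with $x_i\mapsto[u_i]$, because $W(S)$ is the inverse limit of the rings $W_m(S/(\uu)^j)$. So $W(B)$ is a $T$-algebra for every $S$-algebra $B$.

\begin{defn}
A {\em frame} is a perfect $S$-algebra $B$ together with a ring map $v:B\to O$, where $O$ is as in (P3) and $v(u_i)\in\m_O$ for all $i$. An {\em extension} of it is a frame $v':B'\to O'$ together with an $S$-algebra map $B\to B'$ and a compatible injective local map $O\to O'$. For a finitely generated ideal $I\subseteq B$ with $v(I)\subseteq\m_O$ we put
$$\depth_IB=\inf\{i\mid\rH^i_I(B)\ne0\},$$
where $\rH^i_I$ denotes \v{C}ech cohomology.
\end{defn}

We also write $v$ for the induced map $W(B)\to W(O)$. Three operations give extensions without lowering $\depth_I$. The first two are flat: localizing at $v^{-1}(\m_O)$, and passing to a perfect polynomial ring over $B$, with the variables sent to any elements of $O$. The third is $a$-adic completion for $a\in\sqrt I$. Since $B$ is reduced, its $a$-power torsion is killed by $a$. So this completion agrees with the derived completion, and it does not change $\rH^i_I$. It is again perfect. For the same reason, completing successively at $a_1,\dots,a_c\in\sqrt I$ gives a ring that is $a_i$-adically complete for each $i$.

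\begin{lem}\label{cut}
Let $v:B\to O$ be a frame and $I$ as above. Let $a\in\sqrt I$, $\xi=p-[a]$ and $g\in W(B)$.
\begin{enumerate}
\item[{\rm (a)}] There is an extension $B'$ with $\depth_IB'\ge\depth_IB$ such that $g\equiv[\gamma]\bmod\xi$ for some $\gamma\in B'$.
\item[{\rm (b)}] If $v(g)\in\xi W(O)$, there is an extension $B''$ with $\depth_IB''\ge\depth_IB-1$ such that $g\in\xi W(B'')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $B$ is $a$-adically complete. Apply (P2) to $R=W(B)/(\xi)$, and let $B'$ be the tilt of $R'$. Then $\gamma$ exists by (P1). Both $p$ and $\xi$ are nonzerodivisors on $W(B)$ and on $W(B')$, and $R/pR=B/aB$. Hence
$$B'\otimes^{\mathbf L}_BB/aB\simeq W(B')\otimes^{\mathbf L}_{W(B)}B/aB\simeq R'\otimes^{\mathbf L}_RR/pR.$$
It follows that $\Tor^B_i(B',N)=0$ for all $i>0$ and all $a$-power torsion modules $N$, and that $B'/a^jB'$ is faithfully flat over $B/a^jB$ for all $j$. So $\rH^i_I(B')=\rH^i_I(B)\otimes_BB'$, which gives the inequality.

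It remains to extend $v$. Fix $0\ne\varpi\in\m_O$ and put $\Lambda=B'\otimes_BO$. Since $v(a)$ is nilpotent in $O/\varpi^jO$, the ring $\Lambda/\varpi^j\Lambda$ is faithfully flat over $O/\varpi^jO$. Therefore $\varpi$ is a nonzerodivisor and a nonunit in $\widehat\Lambda=\varprojlim\Lambda/\varpi^j\Lambda$. Choose a maximal ideal $\mathfrak M\ni\varpi$ of $\widehat\Lambda$, a minimal prime $\q\subseteq\mathfrak M$, and a valuation ring dominating $(\widehat\Lambda/\q)_{\mathfrak M}$. In this ring $\varpi$ is a nonzero nonunit. Factor out $\bigcap_j(\varpi^j)$, localize at $\sqrt{(\varpi)}$, and pass to the completed algebraic closure. This gives $O'$ and $v'$. The map $O\to O'$ is injective and local because $O$ has rank one.

(b) Take $B'$ and $\gamma$ as in (a). Then $[v'(\gamma)]\in\xi W(O')$, so $v'(\gamma)=0$ by (P3). Let $\mathfrak g$ be the ideal generated by the elements $\gamma^{1/p^e}$, and put $B''=B'/\mathfrak g$. This is a frame, and $g\in\xi W(B'')$. Since $B'$ is reduced, $\mathfrak g$ is the direct limit of copies of $B'$ under multiplication by the elements $\gamma^{1/p^e-1/p^{e+1}}$. Hence $\rH^i_I(\mathfrak g)=0$ for $i<\depth_IB'$, and the inequality follows from $0\to\mathfrak g\to B'\to B''\to0$.
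\end{proof}

\begin{lem}\label{roots}
Let $v:B\to O$ be a frame. Let $f\in W(B)$ be an element whose image in $W(B/\sqrt{\uu B})$ is a unit times $p^c$. Then there is an extension $B'$ with $\depth_\uu B'\ge\depth_\uu B$ in which $f$ is a unit times $\prod_{i=1}^c(p-[a_i])$, with $a_i\in\sqrt{\uu B'}$.
\end{lem}

\begin{proof}
If $c=0$, localize at $v^{-1}(\m_O)$. Let $c\ge1$. By (P3), some $p-[\alpha]$ with $\alpha\in\m_O$ divides $v(f)$. Put $B_1=B[a^{1/p^\infty}]$ for a variable $a$, and set $v(a)=\alpha$ and $I=(\uu,a)$. Then $\depth_IB_1\ge\depth_\uu B+1$. Lemma \ref{cut} (b), followed by localization, gives an extension $B_2$ which is local, has $a$ in its maximal ideal, and satisfies
$$\depth_IB_2\ge\depth_\uu B,\qquad f=(p-[a])f'\ \text{ with } f'\in W(B_2).$$

We claim that $a\in\sqrt{\uu B_2}$. Otherwise there is a prime $\q\supseteq\uu B_2$ with $a\notin\q$. In $W(B_2/\q)$ the element $p$ is prime and does not divide $p-[a]$, while $(p-[a])f'$ is a unit times $p^c$. So $p-[a]$ is a unit there. Then $a$ is a unit of $B_2/\q$, a contradiction.

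By the claim, $\depth_\uu B_2=\depth_IB_2$, and the image of $f'$ in $W(B_2/\sqrt{\uu B_2})$ is a unit times $p^{c-1}$. We conclude by induction on $c$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{core}$]
Put $c=\chi(\x;J)$ and $t=\depth J>c$. Suppose that $J$ is not Cohen--Macaulay, that is, $\ell(J/\x J)>c$. Let $P$, $f_1,\dots,f_s$ and $h$ be as in Lemma \ref{filt}. Let $\varphi:J\to P$ be multiplication by $h$, and put $f=f_1\cdots f_s$. Modulo $\x$, each $f_j$ is a unit times $p^{c_j}$, where $c_j=\chi(\x;T/(f_j))$. We have $\sum c_j=c$. We shall extend a frame several times, each time keeping the notation $v:B\to O$. All tensor products are over $T$ unless indicated.

\medskip

\noindent{\em Step 1: splitting $f$.} Let $B$ be the perfection of $S$. It is flat over $S$, so $\depth_\uu B=n$. Let $v$ come from a monomial valuation on $S$ with positive weights that are linearly independent over $\mathbb Q$. Apply Lemma \ref{roots} to each $f_j$, and then apply Lemma \ref{cut} (a). We obtain a frame with $\depth_\uu B\ge n$ in which
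$$f=(\text{unit})\cdot\xi_1\cdots\xi_c,\qquad \xi_i=p-[a_i],\qquad a_i\in\sqrt{\uu B},\qquad h\equiv[\gamma_i]\bmod\xi_i,$$
and each $f_j$ is a unit times a product of $c_j$ of the $\xi_i$. Since the $\xi_i$ are nonzerodivisors, $P\otimes W(B)$ has a filtration $0=P_0\subseteq\dots\subseteq P_c$ with $P_i/P_{i-1}\cong W(B)/(\xi_i)$, after renumbering. For the same reason, base change to the Witt vectors of any perfect $B$-algebra gives a filtration of the same kind.

We claim that $v(\gamma_i)\ne0$. Let $\p$ be the kernel of the local map from $T$ to the valuation ring $O_i=W(O)/(\xi_i)$. The images of $x_1,\dots,x_n$ have the multiplicatively independent absolute values $|v(u_1)|,\dots,|v(u_n)|$. The rational rank of a valuation dominating a Noetherian local domain is at most the dimension of that domain (\cite{Ab}). Hence $\dim T/\p\ge n$. As $f\in\p$, we get $\p=(f_j)$ for some $j$. So $h\notin\p$, which proves the claim. Put $\eta=\gamma_1\cdots\gamma_c$; then $v(\eta)\ne0$.

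\medskip

\noindent{\em Step 2: choosing an element.} Let $N$ be the image of $J\otimes W(O)\to P\otimes W(O)$. It has a filtration whose factors are ideals $\mathfrak a_i\subseteq O_i$, for $1\le i\le c$. Since $O_i$ is a valuation ring, $\mathfrak a_i\otimes_{W(O)}W(\kappa)=\mathfrak a_i\otimes_{O_i}\kappa$ has length at most one. Thus $N\otimes_{W(O)}W(\kappa)$ has length at most $c$. On the other hand, $J\otimes W(\kappa)$ has length $\ell(J/\x J)>c$. So some element of the kernel of $J\otimes W(O)\to N$ has nonzero image in $J\otimes W(\kappa)$.

By adjoining variables to $B$ we may assume that $v$ is surjective, and lift this element. We obtain $m\in J\otimes W(B)$ such that
\begin{equation}\label{m}
\varphi(m)\mapsto0\ \text{ in } P\otimes W(O),\qquad m\not\mapsto0\ \text{ in } J\otimes W(\kappa).
\end{equation}
Both properties persist in all extensions of the frame.

\medskip

\noindent{\em Step 3: imposing $c$ equations.} Suppose that $\varphi(m)\in P_i$ with $i\ge1$, and let $g\in W(B)$ represent its class in $P_i/P_{i-1}$. By \eqref{m} we have $v(g)\in\xi_iW(O)$. By Lemma \ref{cut} (b) we can arrange that $\varphi(m)\in P_{i-1}$, lowering $\depth_\uu B$ by at most one. After $c$ such steps, $\varphi(m)=0$. Finally we complete at $a_1,\dots,a_c$. Writing $W=W(B)$, we now have
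$$\depth_\uu B\ge n-c,\qquad hm=0\ \text{ in } J\otimes W,$$
and each $W/(\xi_i)$ is reduced by (P1).

\medskip

\noindent{\em Step 4: $[\eta^{1/p^e}]\,m=0$ for all $e$.} In the reduced ring $W/(\xi_i)$, an element killed by $h=[\gamma_i]$ is killed by $[\gamma_i^{1/p^e}]$. Since $W/(f)$ is filtered by the modules $W/(\xi_i)$, every element of $W/(f)$ that is killed by $h$ is killed by $[\eta^{1/p^e}]$.

Let $\p\ne\n$ be a prime of $T$ in the support of $J$. As $J$ is generalized Cohen--Macaulay, $J_\p$ has projective dimension one. So it is the cokernel of a square matrix $\Psi$. Comparing lengths at the primes of height one, we see that $\det\Psi$ is a unit times $f$. Since $f$ is a nonzerodivisor on $W$, we have $\Tor_i^T(J,W)_\p=0$ for $i>0$, and the adjugate of $\Psi$ embeds $(J\otimes W)_\p$ in a direct sum of copies of $(W/(f))_\p$. Therefore $[\eta^{1/p^e}]\,m\in\rH^0_\n(J\otimes W)$.

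The sequence $0\to W\overset{p}{\to}W\to B\to0$ shows that $p$ is injective on $\rH^i_\n(W)$ for $i\le n-c$. So these modules vanish. The minimal free resolution $F$ of $J$ has length $n+1-t\le n-c$. Hence the hypercohomology $\rH^0_\n(F\otimes W)$ is zero. The homology of $F\otimes W$ in positive degrees is supported at $\n$, so this hypercohomology equals $\rH^0_\n(J\otimes W)$. This completes Step 4.

\medskip

\noindent{\em Step 5: the contradiction.} Let $\varpi\in\m_O$ generate the ideal $v(\uu)O$. Then $\x W(O)=[\varpi]W(O)$. Since $J/\x J$ is a direct sum of modules of the form $W(K)/(p^b)$, the module $J\otimes W(O)/([\varpi])$ is a direct sum of modules $W(O)/(p^b,[\varpi])$. By \eqref{m}, the image of $m$ has a coordinate $\sum_{j<b}[y_j]p^j$ in which some $y_j$ is a unit. This coordinate is killed by $[v(\eta)^{1/p^e}]$. By the uniqueness of Teichm\"uller expansions, $v(\eta)^{1/p^e}\in\varpi O$ for all $e$. This is impossible, because $v(\eta)\ne0$ and $O$ has rank one.
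\end{proof}

\section{Parameter modules}

Let $d=\dim A>0$. A {\em parameter module} in $F=A^r$ is a submodule $U\subseteq\m F$ of finite colength that is generated by $m=d+r-1$ elements.

More generally, let $\varphi$ be an $r\times m$ matrix over a local ring $R$ of dimension at most $d$, with image $U\subseteq F=R^r$ of finite colength. Let $U^{j}$ be the image of $\mathrm S_j(U)\to\mathrm S_j(F)$. For $j\gg0$ we write
$$\lambda_\varphi(j):=\ell(\mathrm S_{j+1}(F)/U^{j+1})=\br_0(\varphi)\binom{j+m}{m}-\br_1(\varphi)\binom{j+m-1}{m-1}+\cdots.$$
For a parameter module we also write $\br_i(U)$. We need three facts.

\begin{enumerate}
\item[(B1)] The number $\br_0(\varphi)$ is the Euler characteristic of the Buchsbaum--Rim complex of $\varphi$, and it is $0$ if $\dim R<d$ (\cite{BR}).
\item[(B2)] If $\varphi=(1)\oplus\varphi'$ with $r\ge2$, then $\lambda_\varphi(j)=\sum_{i\le j}\lambda_{\varphi'}(i)$. So $\varphi$ and $\varphi'$ have the same $\br_0$ and the same $\br_1$.
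\item[(B3)] We have $\lambda_\varphi(j)\ge\br_0(\varphi)\binom{j+m}{m}$ for all $j\ge0$. For parameter modules this is \cite[Theorem 1.1]{HH}. The other cases follow from (B1) and (B2).
\end{enumerate}

\begin{thm}\label{deform}
Let $U$ be a parameter module over $A$, and let $A'=A[t]_{\m A[t]}$. Then $\br_1(U)\le e_1(Q)$ for some parameter ideal $Q$ of $A'$.
\end{thm}

\begin{proof}
Let $\varphi$ be an $r\times m$ matrix with image $U$. Let $\psi$ be the $r\times m$ matrix whose first $r-1$ diagonal entries are $1$ and whose other entries are $0$. Consider $\Phi=\varphi+t\psi$ over $R=A[t]_{(\m,t)}$. Its cokernel has finite length modulo $t$, so it has dimension at most one. Let $\fP_0,\dots,\fP_s$ be the primes in its support with $\dim R/\fP_i=1$. Modulo $\m$ the matrix $\Phi$ has rank $r-1$, so we may take $\fP_0=\m R$. Let $\Phi_i$ be the localization of $\Phi$ at $\fP_i$, and put $\nu_i=\chi(t;R/\fP_i)$. Then $\nu_0=1$ and $\dim R_{\fP_i}\le d$.

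Let $L$ be a finitely generated module whose support lies in that of $\Coker\Phi$. Then
$$\ell(L/tL)\ge\chi(t;L)=\sum_i\nu_i\,\ell(L_{\fP_i}).$$
Apply this to the cokernel of $\mathrm S_{j+1}(\Phi)$, and apply the equality to the homology of the Buchsbaum--Rim complex of $\Phi$. As $t$ is $R$-regular, (B1) gives
$$\lambda_\varphi(j)\ge\sum_i\nu_i\lambda_{\Phi_i}(j),\qquad \br_0(\varphi)=\sum_i\nu_i\br_0(\Phi_i).$$
Using (B3) for $i\ge1$, we obtain
$$\lambda_\varphi(j)-\br_0(\varphi)\binom{j+m}{m}\ \ge\ \lambda_{\Phi_0}(j)-\br_0(\Phi_0)\binom{j+m}{m}.$$
Hence $\br_1(\varphi)\le\br_1(\Phi_0)$. Over $R_{\fP_0}=A'$, the matrix $\Phi_0$ is equivalent to the direct sum of an identity matrix of size $r-1$ and a row of length $d$. The entries of this row generate a parameter ideal $Q$, and $\br_1(\Phi_0)=e_1(Q)$ by (B2).
\end{proof}

\begin{cor}\label{br}
Let $U$ be a parameter module over $A$.
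\begin{enumerate}
\item[{\rm (a)}] $A$ is Cohen--Macaulay if and only if $A$ is unmixed and $\br_1(U)=0$.
\item[{\rm (b)}] If $\widehat A$ is equidimensional and satisfies $(S_k)$ with $k\ge1$, and $\br_1(U)>-k$, then $\depth A\ge d-1$.
\end{enumerate}
\end{cor}

\begin{proof}
If $A$ is Cohen--Macaulay, then $\br_1(U)=0$ by \cite[Theorem 3.4]{BUV}. The rings $A$ and $A'$ have the same dimension, the same depth and the same $\sigma_d$. So the remaining assertions follow from Theorem \ref{deform} and Corollary \ref{Sk}.
\end{proof}

\section{Limit closure and tight closure}

Let $Q=(x_1,\dots,x_d)$ be a parameter ideal in $A$, with $d>0$. For a vector $\alpha$ of $d$ positive integers put $Q(\alpha)=(x_1^{\alpha_1},\dots,x_d^{\alpha_d})$. Its {\em limit closure} $Q(\alpha)^{\lim}$ is the kernel of the natural map $A\to A/Q(\alpha)\to\rH^d_\m(A)$. Following Ma and Quy \cite{MQ}, we consider the ideals
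$$Q_j=\bigcap_{|\alpha|=j+d}Q(\alpha)^{\lim}\qquad(j\ge0).$$
In particular $Q_0=Q^{\lim}$.

\begin{thm}\label{lim}
Suppose that $\widehat A$ is equidimensional and satisfies $(S_k)$ with $k\ge1$, and that $A$ is not Cohen--Macaulay.
\begin{enumerate}
\item[{\rm (a)}] $e_0(Q)-\ell(A/Q^{\lim})\ge k$.
\item[{\rm (b)}] If $k\ge2$, there is an integer $\varepsilon\ge k-1$ such that
$$\ell(A/Q_j)=e_0(Q)\binom{j+d}{d}-\varepsilon\binom{j+d-1}{d-1}+O(j^{d-2}).$$
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $A$ is complete. As in the proof of Theorem \ref{main}, $A$ is finite over $T=V[[\x]]$, where $\x=x_1,\dots,x_d$. Choose $f\in\Ann_TA$ with $f\notin\x T$. Then $\Gamma=T/(f)$ is Gorenstein, and $\x$ is a system of parameters of $\Gamma$. Since $A$ is unmixed, a system of generators of $\Hom_\Gamma(A,\Gamma)$ defines an exact sequence
$$0\to A\to P\to C\to0$$
of $\Gamma$-modules with $P$ free. The map $\Hom_\Gamma(P,\Gamma)\to\Hom_\Gamma(A,\Gamma)$ is surjective. So $\rH^d_\m(A)\to\rH^d_\m(P)$ is injective by local duality, and therefore
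\begin{equation}\label{shift}
\rH^{d-1}_\m(C)=0,\qquad \rH^{i-1}_\m(C)\cong\rH^i_\m(A)\ \text{ for } i<d.
\end{equation}
Since $P/Q(\alpha)P$ embeds in $\rH^d_\m(P)$, the same injectivity gives $Q(\alpha)^{\lim}=A\cap Q(\alpha)P$. As $\x$ is $P$-regular, we have $\bigcap_{|\alpha|=j+d}Q(\alpha)P=Q^{j+1}P$. Hence $Q_j=A\cap Q^{j+1}P$, and
\begin{equation}\label{len}
\ell(A/Q_j)=\ell(P/QP)\binom{j+d}{d}-\ell(C/Q^{j+1}C).
\end{equation}

\noindent (a) We have $\chi(\x;C)=\ell(P/QP)-e_0(Q)$. So \eqref{len} with $j=0$ gives $\chi_1(\x;C)=e_0(Q)-\ell(A/Q^{\lim})$. Let $J$ be the module that Lemma \ref{trunc} attaches to $E=C$. By \eqref{shift}, $J$ and $A$ have the same local cohomology in degrees less than $d$. By Remark \ref{use},
$$k\le\sigma_d(A)=\sigma_d(J)\le\chi_1(\x;C).$$

\noindent (b) By \eqref{shift} we have $\depth C\le d-2$ and $\sigma_d(C)=\sigma_d(A)-1\ge k-1\ge1$. In particular $\dim C=d$. Formula \eqref{len} gives the expansion with $\varepsilon=-e_1(Q,C)$. Finally $\varepsilon\ge\sigma_{d-1}(C)\ge k-1$ by Theorem \ref{main}.
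\end{proof}

The next corollary is due to Huneke \cite{Hu} when $A$ contains a field.

\begin{cor}\label{huneke}
Suppose that $\widehat A$ is equidimensional and satisfies $(S_k)$. If $e_0(\m)\le k$, then $A$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
We may assume that $d>0$ and that the residue field is infinite. Let $Q$ be a minimal reduction of $\m$. The monomial theorem (\cite{Ho,An}) says that $Q^{\lim}\ne A$. So $e_0(Q)-\ell(A/Q^{\lim})<k$, and Theorem \ref{lim} (a) applies.
\end{proof}

Now let $A$ be an excellent reduced local ring of characteristic $p>0$. The tight Hilbert coefficients $e_i^*(Q)$ of \cite{GMV} are the Hilbert coefficients of the function $\ell(A/(Q^{j+1})^*)$, and $e_0^*(Q)=e_0(Q)$.

\begin{cor}\label{tight}
Let $A$ be an excellent reduced local ring of characteristic $p>0$ and of positive dimension that satisfies $(S_k)$ with $k\ge2$. Let $Q$ be a parameter ideal.
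\begin{enumerate}
\item[{\rm (a)}] If $e_1^*(Q)\le k-2$, then $A$ is Cohen--Macaulay.
\item[{\rm (b)}] If $e_1^*(Q)=0$, then $A$ is $F$-rational.
\end{enumerate}
\end{cor}

\begin{proof}
The ring $\widehat A$ is reduced and $(S_k)$. Being catenary and $(S_2)$, it is equidimensional. Under these hypotheses Ma and Quy show that $Q_j\subseteq(Q^{j+1})^*$ for all $j$ (\cite[Remark 2.4 and the proof of Theorem 3.1]{MQ}). If $A$ is not Cohen--Macaulay, Theorem \ref{lim} (b) therefore gives $e_1^*(Q)\ge\varepsilon\ge k-1$. This proves (a). Assertion (b) follows from (a), because an analytically unramified Cohen--Macaulay local ring with $e_1^*(Q)=0$ is $F$-rational (\cite[Theorem 4.4]{GMV}).
\end{proof}

\end{document}
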